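# Real Transmission Eigenvalues for Maxwell's Equations with Sign-Changing Contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the real transmission eigenvalues of a non-magnetic body with Lipschitz boundary and bounded measurable permittivity $n$, when the sign of $n-1$ is prescribed only near the boundary. We prove that there are infinitely many for every isotropic medium with $n$ uniformly above $1$ near the boundary. The same holds for the opposite sign if $n$ has no interior jumps. For either sign, and also for anisotropic media, we bound the counting function from below by $|\gamma|k^3-o(k^3)$, where the volume constant $\gamma$ is explicit and optimal. The case $\gamma=0$ rests on a semiclassical trace inequality for the Maxwell operator with measurable permittivity, whose remainder is equivalent to a truncated $H^{1/2}$ norm.

**Résumé.** Nous démontrons l'existence d'une infinité de valeurs propres de transmission réelles pour les équations de Maxwell avec un contraste pouvant changer de signe à l'intérieur du domaine. La preuve combine un calcul d'indice et une inégalité de trace semi-classique.

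## 1. Introduction

A time-harmonic wave $\mathbf E^i$ with wave number $k$ that meets a non-magnetic body $D\subset\mathbb R^3$ produces a total field $\mathbf E=\mathbf E^i+\mathbf E^s$. This field solves $\operatorname{curl}\operatorname{curl}\mathbf E=k^2n\mathbf E$, where the relative permittivity $n$ equals $I$ outside $D$, and $\mathbf E^s$ obeys the Silver–Müller condition. If nothing is scattered, the restrictions of $\mathbf E$ and $\mathbf E_0=\mathbf E^i$ to $D$ satisfy

$$
\begin{aligned}
&\operatorname{curl}\operatorname{curl}\mathbf E=k^2n\mathbf E,\qquad \operatorname{curl}\operatorname{curl}\mathbf E_0=k^2\mathbf E_0 &&\text{in }D,\\
&\nu\times(\mathbf E-\mathbf E_0)=0,\qquad \nu\times\operatorname{curl}(\mathbf E-\mathbf E_0)=0&&\text{on }\Gamma=\partial D,
\end{aligned}\tag{1}
$$

where $\nu$ is the outward normal. The values of $k$ for which (1) has a nontrivial solution are the transmission eigenvalues. The real ones matter most in applications, since they are the ones that are read from far field measurements [4, 20].

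Infinitely many real eigenvalues exist when the contrast $n-I$ has one sign in all of $D$ [5], and also when it vanishes in cavities [9]. If the sign is prescribed only near $\Gamma$, discreteness was proved in [6, 8]. Haddar and Meng [13] then obtained infinitely many eigenvalues in the complex plane, for smooth scalar $n$ that is constant near $\Gamma$. They pointed out that their method says nothing about real eigenvalues. Later work on the Maxwell system treats discreteness, completeness and eigenvalue-free regions (see [11, 25] and their references). To our knowledge, the existence of real eigenvalues for general sign-changing contrasts has remained open, even for the media of [13].

More is known for the Helmholtz equation in dimension $d$. For smooth media with $\int_D(n^{d/2}-1)\ne0$, Lakshtanov and Vainberg [17, 18, 19] proved a lower bound of Weyl type by counting the negative eigenvalues of a difference of Dirichlet-to-Neumann maps, in the spirit of Friedlander [12]. The survey [7] reports a recent scalar existence theorem for bounded $n$, without a counting estimate. We borrow the idea of an index count from [17], but use none of these results.

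The article is organized as follows.

Section 2 sets up the function spaces and checks that the eigenvalues can be counted.

Section 3 contains the main new tool, Theorem 2. It bounds a trace of the Maxwell operator by its semiclassical value and determines the deficit up to constants. The lower bound for the deficit comes from the electrostatic part of the field, which has no scalar counterpart.

Section 4 constructs an integer-valued function of $k$ that can change only at transmission eigenvalues. No boundary operators are used, so the coefficients need only be measurable.

Section 5 combines these results to prove Theorem 1.

We write $m=n-I$ and assume the following throughout.

**Assumption 1.** *$D$ is a bounded Lipschitz domain. The function $n\in L^\infty(D)$ takes values in the real symmetric $3\times3$ matrices and is uniformly positive definite. There are a compact set $K\subset D$, a sign $\sigma=\pm1$ and $\kappa\in(0,\frac12]$ such that $\sigma m\ge\kappa I$ almost everywhere in $D\setminus K$.*

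For a positive definite matrix $\varepsilon$ and $\theta\in\mathbb S^2$, let $\ell_1,\ell_2$ be the eigenvalues of the quadratic form $\varepsilon^{-1}$ restricted to $\theta^\perp$. Put

$$
\omega(\varepsilon)=\frac1{24\pi^3}\int_{\mathbb S^2}\big(\ell_1^{-3/2}+\ell_2^{-3/2}\big)\,d\theta,\qquad \gamma=\int_D\big(\omega(n(x))-\omega(I)\big)\,dx .
$$

For scalar $n$ this gives $\gamma=\frac1{3\pi^2}\int_D(n^{3/2}-1)\,dx$.

We say that a scalar $n$ *has no jumps* if it is the restriction to $D$ of some $\tilde n\in L^2(\mathbb R^3)$ with $\|\tilde n(\cdot+h)-\tilde n\|_{L^2}^2=o(|h|)$ as $h\to0$. This holds if $n\in H^{1/2}(D)$, and in particular if $n$ is Hölder continuous with exponent above $\frac12$.

Let $\mathcal N(k)$ be the number of transmission eigenvalues in $[1,k]$, counted with geometric multiplicity. It is finite by Lemma 3.

**Theorem 1.** *Suppose that Assumption 1 holds.*

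*(i) As $k\to\infty$, $\ \mathcal N(k)\ge|\gamma|k^3-o(k^3)$.*

*(ii) Let $n$ be scalar and $\gamma=0$. If $\sigma=1$, or if $\sigma=-1$ and $n$ has no jumps, then*
$$
\liminf_{R\to\infty}\frac1{\log R}\int_1^R\frac{\mathcal N(k)}{k^2}\,\frac{dk}k>0 .
$$

*(iii) The constant in (i) is optimal. If $D$ is a ball and $n$ is a scalar constant that is not a ratio of two Dirichlet eigenvalues of $-\Delta$ in $D$, then $\mathcal N(k)=|\gamma|k^3+o(k^3)$.*

*In particular, infinitely many real transmission eigenvalues exist for every scalar $n$ with $\sigma=1$, and for every scalar $n$ without jumps. The latter class contains all real-valued media of [13].*

## 2. Formulation of the transmission eigenvalue problem

The statements of Theorem 1 are invariant under dilation. We may therefore assume $\overline D\subset(-1,1)^3$ and regard $D$ as a subset of the torus $\mathbb T=(\mathbb R/2\pi\mathbb Z)^3$.

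We write $f=\sum_{\xi\in\mathbb Z^3}\hat f(\xi)e^{i\xi\cdot x}$ and denote the mean of $f$ over $\mathbb T$ by $\langle f\rangle$. The $L^2$ product is $(\cdot,\cdot)$, and $\mathcal C=\operatorname{curl}\operatorname{curl}$. Let $P$ be the orthogonal projection of $\mathbf L^2(\mathbb T)$ onto the divergence-free fields of mean zero. Then $Q=I-P$ projects onto the kernel of curl. Their symbols are denoted $P(\xi)$ and $Q(\xi)$.

### 2.1. Function spaces for the transmission eigenvectors

Let $\mathbf U=\mathbf H_0(\operatorname{curl}^2,D)$ be the space of fields whose extension by zero satisfies $u,\operatorname{curl}u,\mathcal Cu\in\mathbf L^2(\mathbb R^3)$. Its norm is $(\|u\|^2+\|\mathcal Cu\|^2)^{1/2}$. For $\lambda\in\mathbb C\setminus\{0\}$ let

$$
\mathbf X(\lambda)=\{v\in\mathbf L^2(D):\ \mathcal Cv=\lambda v\text{ in }D\}.
$$

Elements of $\mathbf X(\lambda)$ satisfy $\operatorname{div}v=0$ and $-\Delta v=\lambda v$.

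**Definition 1.** A number $k\ne0$ is a *transmission eigenvalue* if the differential equations in (1) have a solution $(\mathbf E,\mathbf E_0)\neq0$ in $\mathbf L^2(D)^2$ with $\mathbf E-\mathbf E_0\in\mathbf U$. Its *multiplicity* is the dimension of the space of these pairs.

**Lemma 1.** *(a) Every $u\in\mathbf U$ can be written as $u=w+\nabla p$, where $w\in H^2_0(D)^3$ and $p\in H_0^1(D)$ depend linearly and continuously on $u$. Hence $C_c^\infty(D)^3$ is dense in $\mathbf U$, and $\operatorname{curl}:\mathbf U\to\mathbf L^2(D)$ is compact.*

*(b) For $\lambda\ne0$ the map $\mathcal C-\lambda:\mathbf U\to\mathbf L^2(D)$ is bounded below, and $\mathbf X(\lambda)=((\mathcal C-\bar\lambda)\mathbf U)^\perp$. The orthogonal projection $\Pi(\lambda)$ onto $\mathbf X(\lambda)$ is real analytic in $\lambda>0$.*

*Proof.* (a) We have $Pu\in H^2(\mathbb T)^3$, and $Qu=\nabla p_0$ in the cube $(-\pi,\pi)^3$ for some $p_0\in H^1$ of mean zero. Outside $\overline D$ we have $\nabla p_0=-Pu$, so $p_0$ is in $H^3$ there. Let $p_1$ be its Stein extension to $H^3$ of the cube. Then $w=Pu+\nabla p_1$ and $p=p_0-p_1$ vanish outside $D$.

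(b) Regard $u$ as a field on a torus whose side is chosen so that $\lambda$ is not in the spectrum of $\mathcal C$. This gives the lower bound. The description of $\mathbf X(\lambda)$ follows from the density in (a). Finally, $\Pi(\lambda)=I-T(T^*T)^{-1}T^*$ with $T=\mathcal C-\lambda$. $\square$

The next lemma shows that most of $\mathbf X(\lambda)$ is concentrated near $\Gamma$.

**Lemma 2.** *Let $K'\subset D$ be compact.*

*(a) The restriction $\mathbf X(\lambda)\to\mathbf L^2(K')$ is compact.*

*(b) If $\tau\ge1$ and $v\in\mathbf X(-\tau^2)$, then $\|v\|_{K'}\le C\tau^{-1}\|v\|_D$.*

*(c) For $\delta>0$ and $k\ge1$, the inequality $\|v\|_{K'}\le\delta\|v\|_D$ holds on a subspace of $\mathbf X(k^2)$ of codimension at most $C_\delta k^2$.*

*Proof.* Take $\chi\in C_c^\infty(D)$ equal to $1$ on $K'$. Since $(\Delta+\lambda)(\chi v)=2\sum_j\partial_j(v\,\partial_j\chi)-v\Delta\chi$,

$$
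\sum_\xi\frac{\big||\xi|^2-\lambda\big|^2}{1+|\xi|^2}\,|\widehat{\chi v}(\xi)|^2\le C\|v\|_D^2,
$$

with $C$ independent of $\lambda$. This gives (a) and (b). For (c), the weight is at least $r^2$ when $\big||\xi|-k\big|\ge r$. Choose $r$ large and require $\widehat{\chi v}(\xi)=0$ at the $O_r(k^2)$ remaining lattice points. $\square$

### 2.2. Discreteness

The following preliminary fact is proved by the concentration argument of Sylvester [24]. Put

$$
m_{1}=I-n^{-1}=m-mn^{-1}m,\qquad m_{-1}=-m .
$$

By Assumption 1, $m_\sigma\ge\frac\kappa2 I$ in $D\setminus K$.

**Lemma 3.** *The transmission eigenvalues have finite multiplicity and no accumulation point in $\mathbb C\setminus\{0\}$.*

*Proof.* For $\lambda\neq0$ define a holomorphic family $\mathcal A(\lambda):\mathbf U\times\mathbf L^2\to\mathbf L^2\times\mathbf U'$, where $\mathbf U'$ is the antidual, by

$$
\mathcal A(\lambda)(u,v)=\big((\mathcal C-\lambda n)u-\lambda mv,\ \ \psi\mapsto(v,(\mathcal C-\bar\lambda)\psi)\big).
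$$

Its kernel corresponds to the eigenpairs $(u+v,v)$ with $k^2=\lambda$. An element $(f,\psi)\in\mathbf L^2\times\mathbf U$ annihilates its range exactly when $(f,f-\psi)$ is an eigenpair with $k^2=\bar\lambda$. So all $\mathcal A(\lambda)$ are Fredholm once we show that $(u_j,v_j)\rightharpoonup0$ and $\mathcal A(\lambda)(u_j,v_j)\to0$ imply $(u_j,v_j)\to0$.

We drop the index $j$. By Lemma 1(b) we may assume $v\in\mathbf X(\lambda)$. By Lemma 1(a), $\operatorname{curl}u\to0$ and $(u,v)=(w,v)\to0$. Pair the first component of $\mathcal A(\lambda)(u,v)$ with $u$ and then with $v$. With $\alpha=(nu,u)$ we get

$$
(mv,u)=-\alpha+o(1),\qquad (mv,v)=\alpha+o(1).\tag{2}
$$

It follows that

$$
0\le\alpha\le-2\operatorname{Re}(mv,u)-(nu,u)+o(1)\le(n^{-1}mv,mv)+o(1).
$$

Hence $(m_\sigma v,v)\le o(1)$ for either sign. Lemma 2(a) now gives $v\to0$. Then $u\to0$ in $\mathbf L^2$ by (2), and $\mathcal Cu\to0$ by the equation.

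If $\lambda=-\tau^2$ and $\mathcal A(\lambda)(u,v)=0$, the same relations hold without error terms, with $\alpha=(nu,u)+\tau^{-2}\|\operatorname{curl}u\|^2$. For large $\tau$, Lemma 2(b) forces $v=0$ and then $u=0$. Thus $\mathcal A(-\tau^2)$ is invertible, and the analytic Fredholm theorem applies. $\square$

## 3. Spectral estimates for the periodic Maxwell operator

The transmission eigenvalues will be compared with the eigenvalues of two Maxwell operators on $\mathbb T$. After Section 3.1, the reader may take Theorem 2 for granted and go on to Section 4.

### 3.1. The operator on the torus

Call $\varepsilon\in L^\infty(\mathbb T)$ *admissible* if it is real symmetric and $0<a\le\varepsilon\le b$ for some constants $a,b$. The operator $\varepsilon^{-1}\mathcal C$ is self-adjoint for the product $(\varepsilon\,\cdot,\cdot)$, and its kernel is $\operatorname{Ran}Q$. With the inverse taken on $\operatorname{Ran}Q$, put

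$$
Q_\varepsilon=Q(Q\varepsilon Q)^{-1}Q,\qquad \mathcal E_\varepsilon=(I-Q_\varepsilon\varepsilon)P,\qquad \varepsilon_\sharp=P\varepsilon P-P\varepsilon Q_\varepsilon\varepsilon P .
$$

Since $\varepsilon^{1/2}Q_\varepsilon\varepsilon^{1/2}$ is an orthogonal projection, $0\le Q_\varepsilon\le\varepsilon^{-1}$. The fields $\varepsilon$-orthogonal to $\operatorname{Ran}Q$ are those of the form $\mathcal E_\varepsilon A$ with $A\in\operatorname{Ran}P$, and

$$
(\varepsilon_\sharp A,A)=(\varepsilon\mathcal E_\varepsilon A,\mathcal E_\varepsilon A)=\min_{PE=A}(\varepsilon E,E).\tag{3}
$$

In particular $a\le\varepsilon_\sharp\le b$ on $\operatorname{Ran}P$.

Let $L=-\Delta$ on $\operatorname{Ran}P$. By (3), the positive spectrum $\Sigma_\varepsilon$ of $\varepsilon^{-1}\mathcal C$ consists of the eigenvalues $\lambda_j$ of the problem $LA=\lambda\varepsilon_\sharp A$. Let $e_j$ be corresponding $\varepsilon$-orthonormal eigenfields of $\varepsilon^{-1}\mathcal C$. For $0<\lambda\notin\Sigma_\varepsilon$,

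$$
R_\varepsilon(\lambda):=(\mathcal C-\lambda\varepsilon)^{-1}=-\lambda^{-1}Q_\varepsilon+\sum_j\frac{(\cdot,e_j)e_j}{\lambda_j-\lambda},\tag{4}
$$

and the sum is a compact operator.

The counting function $N_\varepsilon(k)=\#\{j:\lambda_j\le k^2\}$ vanishes for $k<b^{-1/2}$. It obeys Weyl's law

$$
N_\varepsilon(k)=k^3\int_{\mathbb T}\omega(\varepsilon(x))\,dx+o(k^3).\tag{5}
$$

For cavities with measurable coefficients this is due to Birman and Filonov [1]. A proof for the torus is given in the Appendix.

When $\gamma=0$ we need information beyond (5). Let $g(x)=x-\log(1+x)$. For $\tau\ge1$ and $\mu\ge0$ define

$$
S_\varepsilon(\tau)=\sum_jg\Big(\frac{\tau^2}{\lambda_j}\Big),\qquad
\varphi(\mu)=2\sum_{\xi\ne0}g\Big(\frac\mu{|\xi|^2}\Big),\qquad
[f]_\tau^2=\sum_p\min(|p|,\tau)\,|\hat f(p)|^2 .
$$

**Theorem 2.** *Let $\varepsilon$ be scalar and measurable, with $0<a\le\varepsilon\le b$. There are $c,C>0$, depending only on $a$ and $b$, such that for all $\tau\ge1$*

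$$
c\,\tau^2[\varepsilon]_\tau^2\ \le\ \langle\varphi(\tau^2\varepsilon)\rangle-S_\varepsilon(\tau)\ \le\ C\,\tau^2[\varepsilon]_\tau^2 .
$$

*Moreover, $\langle\varphi(\tau^2\varepsilon)\rangle=\frac{\tau^3}{3\pi}\int_{\mathbb T}\varepsilon^{3/2}\,dx+O(\tau^2)$.*

For Schrödinger operators, Smith and Zworski [23] showed that trace remainders detect Sobolev regularity. For a homogeneous dielectric ball, the surface term of the heat trace was computed in [3].

For a bounded operator $W\ge0$ on $\operatorname{Ran}P$ put

$$
\Phi(W)=\operatorname{tr}g(L^{-1/2}WL^{-1/2})=-\log{\det}_2(I+L^{-1/2}WL^{-1/2}).
$$

The operator $L^{-1/2}WL^{-1/2}$ is Hilbert–Schmidt, because $\sum_{\xi\neq0}|\xi|^{-4}<\infty$. We have $S_\varepsilon(\tau)=\Phi(\tau^2\varepsilon_\sharp)$, and $\Phi(\mu)=\varphi(\mu)$ for constant $\mu$. Along an affine path $W_t\ge0$, the standard properties of $\det_2$ [22, Ch. 9] give

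$$
\frac d{dt}\Phi(W_t)=\operatorname{tr}\big[(L^{-1}-(L+W_t)^{-1})\dot W_t\big].\tag{6}
$$

Let $V=\tau^2\varepsilon$. We first compare $\Phi(PVP)$ with $\langle\varphi(V)\rangle$, and then with $\Phi(\tau^2\varepsilon_\sharp)$.

### 3.2. A first trace estimate

**Lemma 4.** *We have $0\le\langle\varphi(V)\rangle-\Phi(PVP)\le C\tau^2[\varepsilon]_\tau^2$.*

*Proof.* *Step 1: the lower bound.* Let $P_r$ be the part of $P$ with frequencies $|\xi|\le r$. Let $L_r$ and $W_r$ be the compressions of $L$ and $V$ to $\operatorname{Ran}P_r$. For $s>0$ let $H_s$ act as $L$ on $\operatorname{Ran}P_r$ and as $s(1-\Delta)$ on its orthogonal complement in $\mathbf L^2(\mathbb T)$. The operator $H_s$ has an orthonormal basis of eigenfields that are plane waves, and these have constant modulus.

We use the min-max principle, followed by the Golden–Thompson inequality $\operatorname{tr}e^{-(A+B)}\le\operatorname{tr}(e^{-A}e^{-B})$, valid for self-adjoint $A\ge0$ and bounded self-adjoint $B$ [22, Ch. 8]. This gives

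$$
\operatorname{tr}e^{-t(L_r+W_r)}\le\operatorname{tr}e^{-t(H_s+V)}\le\langle e^{-tV}\rangle\operatorname{tr}e^{-tH_s}.
$$

As $s\to\infty$, the last trace tends to $\operatorname{tr}e^{-tL_r}$. Also $\operatorname{tr}(W_re^{-tL_r})=\langle V\rangle\operatorname{tr}e^{-tL_r}$. Frullani's formula, applied in finite dimensions, yields

$$
\begin{aligned}
\Phi(W_r)&=\int_0^\infty\operatorname{tr}\big[e^{-t(L_r+W_r)}-e^{-tL_r}+tW_re^{-tL_r}\big]\frac{dt}t\\
&\le\int_0^\infty\langle e^{-tV}-1+tV\rangle\operatorname{tr}e^{-tL_r}\,\frac{dt}t
=2\sum_{0<|\xi|\le r}\big\langle g(V/|\xi|^2)\big\rangle .
\end{aligned}
$$

Let $r\to\infty$. The operators $L^{-1/2}W_rL^{-1/2}$ converge in Hilbert–Schmidt norm, so $\Phi(PVP)\le\langle\varphi(V)\rangle$.

*Step 2: the upper bound.* For a bounded function $U\ge0$ put $G_U=(L+PUP)^{-1}P$. For a constant $\mu$, $G_\mu$ is convolution with an even matrix kernel $G_\mu(z)$. The Appendix shows that, for $a\tau^2\le\mu\le b\tau^2$ and $z\in[-\pi,\pi]^3$,

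$$
|G_\mu(z)|+\tau^2|\partial_\mu G_\mu(z)|\le C\beta(z),\qquad\beta(z)=\min\big(|z|^{-1},\,\tau^{-2}|z|^{-3}\big).\tag{7}
$$

Here $|\cdot|$ is the Frobenius norm.

Every difference $G_U-G_\mu$ has the form $G_0BG_0$ with $B$ bounded, and the convolution kernel of $G_0$ is square integrable. Such an operator is trace class and has a continuous kernel. Its trace against a bounded function is obtained by integrating over the diagonal.

Let $V_t=\tau^2(a+t(\varepsilon-a))$ and $f(t)=\langle\varphi(V_t)\rangle-\Phi(PV_tP)$ for $0\le t\le1$. Then $f(0)=0$. Since $\varphi'(\mu)=\operatorname{tr}(G_0-G_\mu)$, formula (6) gives

$$
f'(t)=\tau^2\int_{\mathbb T}(\varepsilon(x)-a)\,\operatorname{tr}(G_{V_t}-G_\mu)(x,x)\Big|_{\mu=V_t(x)}dx .
$$

Insert the resolvent identity

$$
G_{V_t}-G_\mu=-G_\mu(V_t-\mu)G_\mu+G_\mu(V_t-\mu)G_{V_t}(V_t-\mu)G_\mu .
$$

As $\|G_{V_t}\|\le(a\tau^2)^{-1}$, the contribution of the second term is at most a constant times

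$$
\mathcal I=\tau^4\iint\beta(x-y)^2|\varepsilon(x)-\varepsilon(y)|^2\,dx\,dy .
$$

Put $h(x,y)=(\varepsilon(x)-a)\,|G_{V_t(x)}(x-y)|^2$. The contribution of the first term is

$$
t\tau^4\iint h(x,y)(\varepsilon(x)-\varepsilon(y))
=\frac{t\tau^4}2\iint\big(h(x,y)-h(y,x)\big)(\varepsilon(x)-\varepsilon(y)).
$$

By (7), $|h(x,y)-h(y,x)|\le C\beta(x-y)^2|\varepsilon(x)-\varepsilon(y)|$. Hence $|f'(t)|\le C\mathcal I$.

Finally, $\int\beta^2\,dz\le C\tau^{-1}$ and $\int\beta^2|z|^2dz\le C\tau^{-3}$. By Parseval's identity,

$$
\mathcal I\le C\tau^4\sum_p|\hat\varepsilon(p)|^2\int\beta^2\min(1,|p|^2|z|^2)\,dz\le C\tau^2\sum_p\min\Big(\tau,\frac{|p|^2}\tau\Big)|\hat\varepsilon(p)|^2\le C\tau^2[\varepsilon]^2_\tau .\qquad\square
$$

### 3.3. A second trace estimate

We write $x\asymp y$ if $cy\le x\le Cy$, with positive constants depending only on $a$ and $b$.

**Lemma 5.** *We have $\Phi(PVP)-\Phi(\tau^2\varepsilon_\sharp)\asymp\tau^2[\varepsilon]^2_\tau$.*

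*Proof.* Put $M=P\varepsilon Q_\varepsilon\varepsilon P$ and $W_t=\tau^2(\varepsilon_\sharp+tM)$ for $0\le t\le1$. Then

$$
a\tau^2\le W_t\le b\tau^2,\qquad b^{-1}P\varepsilon Q\varepsilon P\le M\le a^{-1}P\varepsilon Q\varepsilon P .
$$

Inversion reverses operator inequalities, so $L^{-1}-(L+W_t)^{-1}\asymp L^{-1}-(L+\tau^2)^{-1}$. The trace of a product of two nonnegative operators is monotone in each factor. By (6), the difference in the lemma is therefore comparable to

$$
\tau^2\operatorname{tr}\big[(L^{-1}-(L+\tau^2)^{-1})P\varepsilon Q\varepsilon P\big]=\tau^2\sum_p\Lambda(p)\,|\hat\varepsilon(p)|^2,
$$

where

$$
\Lambda(p)=\sum_{\xi\ne0}\frac{\tau^2\operatorname{tr}\big(P(\xi)Q(\xi+p)\big)}{|\xi|^2(|\xi|^2+\tau^2)} .
$$

It remains to show that $\Lambda(p)\asymp r$, where $r=\min(|p|,\tau)$. The trace in the numerator equals $2$ if $\xi=-p$. Otherwise it is the squared sine of the angle between $\xi$ and $\xi+p$, that is,

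$$
\frac{|\xi\times p|^2}{|\xi|^2|\xi+p|^2}\le\min\Big(1,\frac{|p|^2}{|\xi|^2}\Big).
$$

Thus $\Lambda(0)=0$, and $\Lambda(p)\le2\sum_{\xi\neq0}|\xi|^{-2}\min(1,r^2|\xi|^{-2})\le Cr$.

For the lower bound let $p\ne0$ and keep only the terms with $|\xi|\le r$. For these, $|\xi+p|\le2|p|$. By the cubic symmetry of the lattice,

$$
\Lambda(p)\ge\frac18\sum_{0<|\xi|\le r}\frac{|\xi\times p|^2}{|\xi|^4|p|^2}=\frac1{12}\sum_{0<|\xi|\le r}|\xi|^{-2}\ge cr .\qquad\square
$$

**Proof of Theorem 2.** The two-sided bound is the sum of Lemmas 4 and 5.

For the last assertion, note that $\varphi'(\mu)=2\sum_{\xi\ne0}\big(|\xi|^{-2}-(|\xi|^2+\mu)^{-1}\big)$. Uniformly in $\mu$, the summand is at most $|\xi|^{-2}$ and its second derivatives are $O(|\xi|^{-4})$. By the midpoint rule on unit cubes, the sum differs from the integral over $\mathbb R^3$ by $O(1)$. Hence $\varphi'(\mu)=4\pi^2\sqrt\mu+O(1)$, and $\varphi(\mu)=\frac{8\pi^2}3\mu^{3/2}+O(\mu)$. $\square$

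## 4. An index for the transmission eigenvalue problem

Let $\varepsilon_0,\varepsilon_1$ be any admissible permittivities on $\mathbb T$ with

$$
\varepsilon_0=I\ \text{ and }\ \varepsilon_1=n\ \text{ in }D,\qquad \varepsilon_0=\varepsilon_1\ \text{ outside }D.\tag{8}
$$

The freedom to choose the exterior medium will be used in Section 5. Extend $m$ by zero. We write $N_j,\Sigma_j,R_j$ for the objects attached to $\varepsilon_j$, and set

$$
q_j(w)=\|\operatorname{curl}w\|^2-\lambda(\varepsilon_jw,w),\qquad\lambda=k^2>0 .
$$

On $\mathbf X(\lambda)\times\mathbf H(\operatorname{curl},\mathbb T)$ consider the Hermitian form

$$
F_\lambda(v,w)=\lambda\big(m(v+w),v+w\big)_D-q_0(w)=\lambda(mv,v)+2\lambda\operatorname{Re}(mv,w)-q_1(w).
$$

For $\lambda\notin\Sigma_1$, completing the square gives

$$
F_\lambda(v,w)=t_\lambda(v)-q_1(w-\lambda R_1mv),\qquad t_\lambda(v)=\lambda(mv,v)+\lambda^2(R_1mv,mv).\tag{9}
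$$

By (4), the form $\lambda^{-1}t_\lambda$ is given by $m-mQ_{\varepsilon_1}m$ up to a compact operator. Since $0\le Q_{\varepsilon_1}\le\varepsilon_1^{-1}$,

$$
\sigma(m-mQ_{\varepsilon_1}m)\ge m_\sigma\ge\tfrac\kappa2-C\mathbf 1_K .
$$

By Lemma 2(a), $\sigma t_\lambda$ is thus a coercive form plus a compact form on $\mathbf X(\lambda)$.

Let $\operatorname{ind}$ denote the maximal dimension of a subspace on which a form is negative definite. Call $k>0$ *regular* if it is not a transmission eigenvalue and $k^2\notin\Sigma_0\cup\Sigma_1$. The other values form a discrete subset of $(0,\infty)$. For regular $k$ define

$$
J(k)=\operatorname{ind}(\sigma t_{k^2})<\infty,\qquad s(k)=\sigma\big(N_1(k)-N_0(k)\big)-J(k).\tag{10}
$$

**Lemma 6.** *If $k'<k$ are regular, then $|s(k)-s(k')|$ is at most the number of transmission eigenvalues in $(k',k)$, counted with multiplicity.*

*Proof.* Fix $\lambda_*=k_*^2>0$, and let $d\ge0$ be the multiplicity of $k_*$. It suffices to show that, near $k_*$, the values of $s$ lie in an interval of length $d$.

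Put $Z_j=\ker(\mathcal C-\lambda_*\varepsilon_j)$ and $d_j=\dim Z_j$. Let $\vartheta=1$ if $\sigma(\lambda-\lambda_*)<0$, and $\vartheta=0$ otherwise.

*Step 1: removing the pole.* Write $\mathbf H(\operatorname{curl},\mathbb T)=Z_1\oplus Y$, the sum being $\varepsilon_1$-orthogonal. Let $\tilde R(\lambda)$ be the series (4) for $\varepsilon_1$ without the terms from $Z_1$. It maps $\mathbf L^2$ into $Y$ and is analytic near $\lambda_*$. For $e\in Z_1$ and $y\in Y$,

$$
F_\lambda(v,e+y)=b_\lambda(v,e)-q_1(y-\lambda\tilde Rmv),\tag{11}
$$

where

$$
b_\lambda(v,e)=\lambda(mv,v)+\lambda^2(\tilde Rmv,mv)+2\lambda\operatorname{Re}(mv,e)+(\lambda-\lambda_*)(\varepsilon_1e,e).
$$

The form $\sigma b_\lambda$ on $\mathbf X(\lambda)\times Z_1$ is coercive plus compact, also at $\lambda=\lambda_*$. For $\lambda\ne\lambda_*$, completing the square in $e$ recovers $t_\lambda$. Hence $\operatorname{ind}(\sigma b_\lambda)=J+d_1\vartheta$. Near $k_*$ we also have $\sigma(N_1-N_0)=\text{const}-(d_1-d_0)\vartheta$. Therefore

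$$
s=\text{const}+d_0\vartheta-\operatorname{ind}(\sigma b_\lambda).\tag{12}
$$

*Step 2: the kernel at $\lambda_*$.* The form $q_1$ is nondegenerate on $Y$, so (11) identifies $\ker b_{\lambda_*}$ with $\ker F_{\lambda_*}$. A pair $(v,w)$ lies in the latter if and only if

$$
m(v+w)\perp\mathbf X(\lambda_*),\qquad(\mathcal C-\lambda_*\varepsilon_0)w=\lambda_*m(v+w)\ \text{ on }\mathbb T .
$$

By Lemma 1(b), the first condition means that $\lambda_*m(v+w)=(\mathcal C-\lambda_*)u$ for a unique $u\in\mathbf U$. The second then means that $z=w-u$ lies in $Z_0$.

So the elements of the kernel are exactly the pairs $(v,w)=(\mathbf E_0-z|_D,\ u+z)$, where $(\mathbf E,\mathbf E_0)$ solves (1), $u=\mathbf E-\mathbf E_0$ and $z\in Z_0$. This representation is unique. The kernel therefore has dimension $d+d_0$.

*Step 3: perturbation.* Transport $b_\lambda$ to the fixed space $\mathbf X(\lambda_*)\times Z_1$ by the isomorphism $v\mapsto\Pi(\lambda)v$. The resulting family is analytic. On a complement of the kernel, $\sigma b_{\lambda_*}$ is invertible and has some finite index $J_*$. Taking the Schur complement gives

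$$
\operatorname{ind}(\sigma b_\lambda)=J_*+\operatorname{ind}h_\lambda,\qquad h_\lambda=\sigma b_\lambda|_{\ker b_{\lambda_*}}+O\big((\lambda-\lambda_*)^2\big).\tag{13}
$$

Consider the kernel vector attached to $z=e+y\in Z_0$. Its transported first component is $v=-\Pi(\lambda)(z|_D)$. Both $v+z|_D$ and $y-\lambda\tilde Rmv$ vanish at $\lambda_*$. By (11) and the first expression for $F_\lambda$,

$$
b_\lambda(v,e)=(\lambda-\lambda_*)(\varepsilon_0z,z)+O\big((\lambda-\lambda_*)^2\big)\|z\|^2 .
$$

Thus $h_\lambda$ is definite on a subspace of dimension $d_0$. It is negative there if $\vartheta=1$ and positive if $\vartheta=0$. In both cases $0\le\operatorname{ind}h_\lambda-d_0\vartheta\le d$. Together with (12) and (13), this proves the claim. $\square$

Next we show that $J$ does not contribute at leading order. The codimension count in the proof is related to the monotonicity bounds of [14].

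**Lemma 7.** *As $k\to\infty$ through regular values, $J(k)=o(k^3)$.*

*Proof.* Take a compact set $K'$ with $K\subset K'\subset D$, and put $B=D\setminus K'$. Let $\varepsilon_2=(1-\sigma\kappa)I$ on $B$, and $\varepsilon_2=\varepsilon_1$ elsewhere. By Lemma 6, $J$ is locally constant near regular values, so we may assume $\lambda\notin\Sigma_2$.

*Step 1: a comparison form.* On $B$ we have

$$
\sigma m(v+w)\cdot\overline{(v+w)}\ge\kappa|v+w|^2\ge\tfrac\kappa2|v|^2-\kappa|w|^2 .
$$

Put $f=\mathbf 1_{K'}mv$. Then $\sigma F_\lambda\ge\sigma F'$, where

$$
\begin{aligned}
F'(v,w)&=\tfrac12\sigma\kappa\lambda\|v\|_B^2+\lambda(f,v)+2\lambda\operatorname{Re}(f,w)-q_2(w)=t'(v)-q_2(w-\lambda R_2f),\\
t'(v)&=\tfrac12\sigma\kappa\lambda\|v\|_B^2+\lambda(f,v)+\lambda^2(R_2f,f).
\end{aligned}
$$

*Step 2: comparing $t_\lambda$ with $t'$.* Let $H_j^-$ be the span of $\operatorname{Ran}Q$ and of the eigenfields for $\varepsilon_j$ with eigenvalue in $(0,\lambda)$. Let $H_j^+$ be its $\varepsilon_j$-orthogonal complement in $\mathbf H(\operatorname{curl},\mathbb T)$. Then $\pm q_j$ is positive definite on $H_j^\pm$.

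Since $\sigma q_1\le\sigma q_2$, we have $H_1^\sigma\cap H_2^{-\sigma}=\{0\}$. Modulo $\operatorname{Ran}Q$, the space $H_j^-$ has dimension $N_j(k)$ and $H_j^+$ has codimension $N_j(k)$. Hence $H_1^\sigma+H_2^{-\sigma}$ has codimension $|N_1(k)-N_2(k)|$.

For $v$ in a subspace of $\mathbf X(\lambda)$ of at most this codimension, we can therefore find $x\in H_1^\sigma$ and $y\in H_2^{-\sigma}$ such that

$$
w:=\lambda R_1mv+x=\lambda R_2f+y .
$$

For such $v$, (9) gives

$$
\sigma t_\lambda(v)\ge\sigma F_\lambda(v,w)\ge\sigma F'(v,w)\ge\sigma t'(v).
$$

*Step 3: the sign of $t'$.* Fix $\eta\in(0,1)$. Require $f$ to be orthogonal to the eigenfields for $\varepsilon_2$ whose eigenvalues lie at distance less than $\eta\lambda$ from $\lambda$. Then (4) gives $|(R_2f,f)|\le C(\eta\lambda)^{-1}\|f\|^2$. Hence

$$
\sigma t'(v)\ge\lambda\big(\tfrac\kappa2\|v\|_D^2-C\eta^{-1}\|v\|^2_{K'}\big).
$$

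By Lemma 2(c), a further $O(k^2)$ linear conditions make the right side nonnegative. Adding up the conditions, we find

$$
J(k)\le|N_1(k)-N_2(k)|+N_2\big(k\sqrt{1+\eta}\big)-N_2\big(k\sqrt{1-\eta}\big)+C_{\eta,K'}k^2 .
$$

By (5), $\limsup k^{-3}J(k)\le C(|B|+\eta)$, with $C$ independent of $K'$ and $\eta$. Both $|B|$ and $\eta$ can be made arbitrarily small. $\square$

## 5. Main results on transmission eigenvalues

It remains to measure the jump of the contrast across $\Gamma$ in the seminorm of Theorem 2.

**Lemma 8.** *Let $n$ be scalar, and extend $m$ by zero. Then $[m]_\tau^2\ge c\log\tau$ for large $\tau$. On the other hand, if $f\in L^2(\mathbb T)$ satisfies $\|f(\cdot+h)-f\|^2=o(|h|)$, then $[f]_\tau^2=o(\log\tau)$.*

*Proof.* The mean of $|e^{ip\cdot h}-1|^2$ over the sphere $|h|=r$ is comparable to $\min(1,|p|^2r^2)$. By Parseval's identity,

$$
[f]_\tau^2\asymp\int_{1/\tau<|h|<2}\frac{\|f(\cdot+h)-f\|^2}{|h|^4}\,dh .
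$$

This gives the second assertion.

For the first, let $D_h=\{x\in D:x+h\notin D\}$. The sets $D_h-jh$ with $0\le j\le\operatorname{diam}(D)/|h|$ cover $D$, so $|D_h|\ge c|h|$ for small $h$. Also $D_h\cap K=\emptyset$ for small $h$. Hence $\|m(\cdot+h)-m\|^2\ge c\kappa^2|h|$. $\square$

**Proof of Theorem 1.** For any choice of the media in (8), Lemma 6 gives

$$
|s(k)|\le\mathcal N(k)+C\qquad\text{for regular }k\ge1.\tag{14}
$$

*Proof of (i).* By (5), (10) and Lemma 7,

$$
s(k)=\sigma\gamma k^3+o(k^3).\tag{15}
$$

The claim follows from (14), since $\mathcal N$ is nondecreasing.

*Proof of (ii).* We choose the exterior medium according to the sign $\sigma$.

If $\sigma=1$, take $\varepsilon_0=1$ and $\varepsilon_1=1+m$. Then $[\varepsilon_0]_\tau=0$, and $[\varepsilon_1]^2_\tau\ge c\log\tau$ by Lemma 8.

If $\sigma=-1$, truncate $\tilde n$ to a compact interval of $(0,\infty)$ that contains the essential range of $n$. Take $\chi\in C_c^\infty((-\pi,\pi)^3)$ with $0\le\chi\le1$ and $\chi=1$ on $D$, and put

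$$
\varepsilon_1=\chi\tilde n+1-\chi,\qquad\varepsilon_0=\varepsilon_1-m .
$$

The jump across $\Gamma$ now belongs to $\varepsilon_0$. By Lemma 8, $[\varepsilon_1]_\tau^2=o(\log\tau)$, and $[\varepsilon_0]^2_\tau\ge\frac12[m]^2_\tau-[\varepsilon_1]^2_\tau\ge c\log\tau$ for large $\tau$.

Apply Theorem 2 to both media. The terms of order $\tau^3$ cancel because $\gamma=0$. For either sign, and for large $\tau$, we obtain

$$
\sigma\big(S_{\varepsilon_1}(\tau)-S_{\varepsilon_0}(\tau)\big)\le-c\,\tau^2\log\tau .\tag{16}
$$

On the other hand, integration by parts gives

$$
S_{\varepsilon_j}(\tau)=\int_0^\infty N_j(k)\,\frac{2\tau^4}{k^3(k^2+\tau^2)}\,dk .
$$

Since $N_j(k)\le Ck^3$ for all $k>0$, the ranges $k<1$ and $k>\tau^2$ contribute $O(\tau^2)$. In the remaining range, $J\ge0$ and (14) give

$$
\sigma\big(N_1(k)-N_0(k)\big)\ge s(k)\ge-\mathcal N(k)-C
$$

for almost every $k$. Therefore

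$$
\sigma\big(S_{\varepsilon_1}(\tau)-S_{\varepsilon_0}(\tau)\big)\ge-2\tau^2\int_1^{\tau^2}\frac{\mathcal N(k)}{k^3}\,dk-C\tau^2 .
$$

Comparing this with (16) proves (ii), with $R=\tau^2$.

*Proof of (iii).* Let $D$ be the ball of radius $r$ about the origin, and take $\varepsilon_0=1$. After a dilation we may assume that no transmission eigenvalue has an integer square. Then $d_0=0$ at every transmission eigenvalue $k_*$, in the notation of Lemma 6.

We compute the derivative of $h_\lambda$ at $\lambda_*$. Let $(\mathbf E,\mathbf E_0)$ be an eigenpair, $u=\mathbf E-\mathbf E_0$ and $v(\lambda)=\Pi(\lambda)\mathbf E_0$. Differentiating $(v(\lambda),(\mathcal C-\lambda)u)=0$ gives $(\dot v,\lambda_*m\mathbf E)=(\mathbf E_0,u)$. By (11), the derivative of $b_\lambda$ on this kernel vector is

$$
\frac d{d\lambda}F_\lambda(v(\lambda),u)\Big|_{\lambda_*}=(m\mathbf E,\mathbf E)+2\operatorname{Re}(\mathbf E_0,u)+\|u\|^2=n\|\mathbf E\|^2-\|\mathbf E_0\|^2 .
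$$

The eigenspace is finite dimensional and rotation invariant. The components of its elements are therefore finite sums of spherical waves, and are smooth up to $\Gamma$.

Put $\mathbf H=(ik_*)^{-1}\operatorname{curl}\mathbf E$. The stress tensor $\operatorname{Re}(n\mathbf E\otimes\overline{\mathbf E}+\mathbf H\otimes\overline{\mathbf H})-\frac12(n|\mathbf E|^2+|\mathbf H|^2)I$ is divergence free. Testing it with the field $x$ gives, in terms of tangential and normal components,

$$
n\|\mathbf E\|^2+\|\mathbf H\|^2=r\int_\Gamma\big(n|\mathbf E_T|^2-n|E_\nu|^2+|\mathbf H_T|^2-|H_\nu|^2\big).
$$

By Green's formula, $n\|\mathbf E\|^2-\|\mathbf H\|^2$ depends only on $\mathbf E_T$ and $\mathbf H_T$. The same two facts hold for $\mathbf E_0$, with $n$ replaced by $1$. On $\Gamma$ the two solutions share $\mathbf E_T$, $\mathbf H_T$ and $H_\nu$, while $\nu\cdot\mathbf E_0=nE_\nu$. Subtracting, we get

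$$
n\|\mathbf E\|^2-\|\mathbf E_0\|^2=\frac{r(n-1)}2\int_\Gamma\big(|\mathbf E_T|^2+n|E_\nu|^2\big).
$$

Suppose that the integral vanishes. Then $\mathbf E$ and $\mathbf E_0$ both vanish on $\Gamma$. Neither vanishes identically, by Lemma 1(b). So $nk_*^2$ and $k_*^2$ are both Dirichlet eigenvalues, which was excluded.

Thus the derivative of $h_\lambda$ at $\lambda_*$ is positive definite. By (12) and (13), $s$ increases by exactly $d$ across $k_*$. Hence $\mathcal N(k)=s(k)+O(1)$ for regular $k$, and (15) completes the proof. $\square$

### 5.1. Discussion

Formula (15) also locates the eigenvalues. If $\gamma\ne0$, then for each $\eta>0$ the interval $[k,(1+\eta)k]$ contains at least $|\gamma|((1+\eta)^3-1)k^3-o(k^3)$ of them. Part (iii) serves only to show that the constant is optimal. For counting in a ball by separation of variables, see [21] in the scalar case and [15] for Maxwell's equations.

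Part (ii) depends on the dimension, and its analogue for a slab at normal incidence is false. To see this, let $n$ be smooth and positive on $[0,1]$, with $\int_0^1\sqrt n=1$ and $n(0)>n(1)>1$. Put $D_x=\operatorname{diag}(n(x)^{1/4},n(x)^{-1/4})$. In vacuum the transfer matrix for $(E,E'/k)$ is a rotation $O_k$ through the angle $k$. In the slab it is $T_k=D_1^{-1}O_kD_0+O(1/k)$, by the Liouville–Green approximation. The eigenvalue condition is $\operatorname{tr}(O_k^{-1}T_k)=2$, whereas

$$
\operatorname{tr}(O_k^{-1}T_k)=(\rho_-+\rho_-^{-1})\cos^2k+(\rho_++\rho_+^{-1})\sin^2k+O(1/k),\qquad\rho_\pm=\big(n(0)\,n(1)^{\pm1}\big)^{1/4}>1 .
$$

So the slab has no large real transmission eigenvalues.

Two cases with $\gamma=0$ are not settled here. The first is that of anisotropic media, for which we have no analogue of Theorem 2. The second is that of scalar media with $\sigma=-1$ and interior jumps. In that case the interior jumps enter (16) with the sign opposite to the jump at $\Gamma$, and the two may compensate.

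## 6. Appendix

**Proof of (5).** We use the following theorem of Birman and Solomyak [2]. Let $\Psi$ be a classical matrix pseudodifferential operator of order $-1$ on $\mathbb T$ with principal symbol $\psi$, and let $U$ be a smooth Hermitian matrix function. Then the number of eigenvalues of $\Psi^*U\Psi$ above $k^{-2}$ is

$$
\frac{k^3}{(2\pi)^3}\iint\#\{\text{eigenvalues of }\psi^*U\psi\text{ above }1\}\,dx\,d\xi+o(k^3).\tag{17}
$$

By Cwikel's estimate [10], $\Psi^*U\Psi$ has at most $C_\Psi k^3\int|U|^{3/2}$ singular values above $k^{-2}$. Ky Fan's inequality and approximation in $L^{3/2}$ therefore extend (17) to bounded measurable $U$.

Let $\varepsilon'$ be a mollification of $\varepsilon$. The operator $Q\varepsilon'Q+P$ is elliptic of order zero and invertible. By the pseudodifferential calculus [16, Ch. XVIII], $\Psi=\mathcal E_{\varepsilon'}L^{-1/2}P$ is classical of order $-1$.

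If $PE=A$ and $E'=\mathcal E_{\varepsilon'}A$, then $(\varepsilon'E',E)=(\varepsilon'E',E')$. Hence

$$
(\varepsilon E,E)\ge2\operatorname{Re}(\varepsilon'E',E)-(\varepsilon^{-1}\varepsilon'E',\varepsilon'E')=\big((2\varepsilon'-\varepsilon'\varepsilon^{-1}\varepsilon')E',E'\big).
$$

Together with (3), this gives

$$
\Psi^*(2\varepsilon'-\varepsilon'\varepsilon^{-1}\varepsilon')\Psi\ \le\ L^{-1/2}\varepsilon_\sharp L^{-1/2}\ \le\ \Psi^*\varepsilon\Psi .
$$

The middle operator has the eigenvalues $\lambda_j^{-1}$. Apply (17) to the outer operators, and then let $\varepsilon'\to\varepsilon$ boundedly and almost everywhere. The nonzero eigenvalues of $\psi^*\varepsilon'\psi$ are $|\xi|^{-2}\ell_i^{-1}$, with $\ell_1,\ell_2$ computed for $\varepsilon'(x)$ and $\xi/|\xi|$. By dominated convergence, both asymptotic coefficients tend to $\int_{\mathbb T}\omega(\varepsilon)$. $\square$

**Proof of (7).** The symbols of $G_\mu$ and $\tau^2\partial_\mu G_\mu$ are $P(\xi)(|\xi|^2+\mu)^{-1}$ and $-\tau^2P(\xi)(|\xi|^2+\mu)^{-2}$. On $\mathbb R^3\setminus\{0\}$, their derivatives of order $l$ are bounded by $C_l|\xi|^{-l}(|\xi|^2+\tau^2)^{-1}$.

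Take a smooth dyadic partition of unity on $|\xi|\ge1$. Integration by parts shows that the piece with $|\xi|\sim2^j$, $j\ge0$, has an inverse Fourier transform bounded by

$$
C\,2^{3j}(4^j+\tau^2)^{-1}(1+2^j|z|)^{-4}.
$$

Periodization preserves this bound on $[-\pi,\pi]^3$, up to a constant. Using $(4^j+\tau^2)^{-1}\le4^{-j}$, the sum over $j$ is at most $C|z|^{-1}$. Using $(4^j+\tau^2)^{-1}\le\tau^{-2}$, it is at most $C\tau^{-2}|z|^{-3}$. $\square$

## References

1. M. Sh. Birman and N. Filonov, Weyl asymptotics of the spectrum of the Maxwell operator with non-smooth coefficients in Lipschitz domains, *Amer. Math. Soc. Transl. Ser. 2* **220** (2007).
2. M. Sh. Birman and M. Z. Solomyak, Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols I, II, *Vestnik Leningrad. Univ.* (1977, 1979).
3. M. Bordag, K. Kirsten and D. Vassilevich, Ground state energy for a penetrable sphere and for a dielectric ball, *Phys. Rev. D* **59**, 085011 (1999).
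4. F. Cakoni, D. Colton and H. Haddar, On the determination of Dirichlet or transmission eigenvalues from far field data, *C. R. Acad. Sci. Paris* **348**, 379–383 (2010).
5. F. Cakoni, D. Gintides and H. Haddar, The existence of an infinite discrete set of transmission eigenvalues, *SIAM J. Math. Anal.* **42**, 237–255 (2010).
6. F. Cakoni, H. Haddar and S. Meng, Boundary integral equations for the transmission eigenvalue problem for Maxwell equations, arXiv:1506.00591.
7. F. Cakoni and M. S. Vogelius, Transmission eigenvalues and non-scattering, arXiv:2602.06250.
8. L. Chesnel, Interior transmission eigenvalue problem for Maxwell's equations: the T-coercivity as an alternative approach, *Inverse Problems* **28**, 065005 (2012).
9. A. Cossonnière and H. Haddar, The electromagnetic interior transmission problem for regions with cavities, *SIAM J. Math. Anal.* **43**, 1698–1715 (2011).
10. M. Cwikel, Weak type estimates for singular values and the number of bound states of Schrödinger operators, *Ann. of Math.* **106**, 93–100 (1977).
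11. J. Fornerod and H.-M. Nguyen, The completeness of the generalized eigenfunctions and an upper bound for the counting function of the transmission eigenvalue problem for Maxwell equations, *J. Fourier Anal. Appl.* **27** (2021).
12. L. Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, *Arch. Rational Mech. Anal.* **116**, 153–160 (1991).
13. H. Haddar and S. Meng, The spectral analysis of the interior transmission eigenvalue problem for Maxwell's equations, arXiv:1707.04815.
14. B. Harrach, V. Pohjola and M. Salo, Dimension bounds in monotonicity methods for the Helmholtz equation, *SIAM J. Math. Anal.* **51** (2019).
15. Y. Jiang, H. Liu, K. Zhang and H. Zheng, A Weyl-type law for surface-localized eigenfunctions of the Maxwell transmission problem, arXiv:2608.18872.
16. L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.
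17. E. Lakshtanov and B. Vainberg, Applications of elliptic operator theory to the isotropic interior transmission eigenvalue problem, *Inverse Problems* **29**, 104003 (2013).
18. E. Lakshtanov and B. Vainberg, Weyl type bound on positive interior transmission eigenvalues, arXiv:1307.4503.
19. E. Lakshtanov and B. Vainberg, Sharp Weyl law for signed counting function of positive interior transmission eigenvalues, arXiv:1401.6213.
20. A. Lechleiter and M. Rennoch, Inside-outside duality and the determination of electromagnetic interior transmission eigenvalues, *SIAM J. Math. Anal.* **47**, 684–705 (2015).
21. H. Pham and P. Stefanov, Weyl asymptotics of the transmission eigenvalues for a constant index of refraction, arXiv:1309.3616.
22. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.
23. H. F. Smith and M. Zworski, Heat traces and existence of scattering resonances for bounded potentials, *Ann. Inst. Fourier* **66** (2016).
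24. J. Sylvester, Discreteness of transmission eigenvalues via upper triangular compact operators, *SIAM J. Math. Anal.* **44**, 341–354 (2012).
25. G. Vodev, Semiclassical parametrix for the Maxwell equation and applications to the electromagnetic transmission eigenvalues, arXiv:2102.08662.
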